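\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\CC{\mathcal{C}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Leb{\operatorname{Leb}}
\def\ent{\operatorname{ent}}
\def\bdim{\overline{\dim}_B}

\title{The isomorphism problem and Gauss's problem for $S$-expansions and contracted Farey expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to isomorphism, the dynamical systems underlying Kraaikamp's $S$-expansions and the contracted Farey expansions of Dajani, Kraaikamp and Sanderson.  If the inducing region is bounded away from the origin and its boundary has box dimension less than two, then the system is a Bernoulli shift times a finite rotation.  It also satisfies a Gauss--Kuzmin theorem, with an exponential rate under a mild further condition.  An $S$-expansion is Bernoulli, and so classified by its entropy, whenever the boundary of $S$ has box dimension below $1+\delta$, where $\delta\approx0.84$ is the dimension of the set of numbers with no partial quotient $1$.  This threshold is sharp.  Without a condition on the box dimension, every loosely Bernoulli transformation of admissible entropy occurs.  The positive results cover Minkowski's diagonal continued fraction and Sanderson's superoptimal continued fractions.
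\end{abstract}

\maketitle

\section{Introduction}

In 1812, Gauss asked Laplace how fast the distribution of the $n^\text{th}$ tail of a regular continued fraction ({\sc rcf}) approaches its limit.  Kuzmin and L\'evy answered more than a century later, the latter with an exponential rate (see \cite{IK02}).  In 1970, Ornstein (\cite{O1970a}) proved that Bernoulli shifts are classified by their entropy, and the natural extension of the Gauss map is such a shift.  In 1991, Kraaikamp (\cite{K1991}) showed that many classical continued fraction algorithms, his \emph{$S$-expansions}, arise by inducing this natural extension on the complement of a set $S$.  Recently, Dajani, Kraaikamp and Sanderson (\cite{DKS2025}) placed these within the much larger class of \emph{contracted Farey expansions}, which arise by inducing Ito's natural extension of the Farey tent map on a region $R$.  Inducing preserves ergodicity, but it may destroy mixing, so neither L\'evy's theorem nor Ornstein's passes automatically to these algorithms.  This article determines the extent to which they do.

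We call $R$ \emph{tame} if it is bounded away from the origin and its boundary has upper box dimension less than $2$.  The system of a tame region turns out to be the product of a Bernoulli shift and a rotation on $p$ points.  Hence the measure of $R$ and the \emph{period} $p$ are complete isomorphism invariants (Theorem \ref{structure}).  Every tame region also satisfies a Gauss--Kuzmin theorem, and the rate is exponential if horizontal lines meet $R$ in boundedly many intervals (Theorem \ref{GK}).

Kraaikamp proved in \cite{K1993} that all $S$-expansions for which $S$ has the largest possible measure are isomorphic and Bernoulli.  This leaves the question whether any two $S$-expansions of equal entropy are isomorphic.  The answer depends on the boundary of $S$.  Let $\delta\approx 0.84$ be the Hausdorff dimension of the set of irrationals whose {\sc rcf}-digits are all at least $2$.  If $\partial S$ has upper box dimension less than $1+\delta$, then the system is Bernoulli and the answer is yes (Theorem \ref{S-thm}).  At dimension exactly $1+\delta$ the answer is no (Theorem \ref{sharp}).  For arbitrary $S$ of a given positive, non-maximal measure, the systems which occur are precisely the loosely Bernoulli ones of the corresponding entropy (Theorem \ref{S-universal}).

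Two concrete consequences are as follows.  The system of Minkowski's diagonal continued fraction is isomorphic to that of Nakada's $\alpha$-continued fraction with $\alpha=\sqrt e-1$.  And for $0<\varepsilon\le1/2$, if $p/q$ is the $n^\text{th}$ reduced solution of $q|qx-p|<\varepsilon$, then the distribution of $q|qx-p|$ tends exponentially fast to the uniform distribution on $[0,\varepsilon]$.

The closest earlier results are \cite{K1993} and the Gauss--Kuzmin theorem of Dajani and Kraaikamp (\cite{DK1999}), both for maximal $S$-expansions.  They rest on a comparison with the nearest integer map.  In general no interval map is available, and we instead cut the sequence of {\sc rcf}-digits at places where the induced map needs no information from the other side.  The pieces concatenate freely, like Kesten's irreducible bridges (\cite{Kes1963}), and form a tower in the sense of Young (\cite{Y1998}).  Related results in ergodic theory include Saleski's work on induced Bernoulli shifts (\cite{Sa1973}) and the Bernoulli property, up to a period, of hyperbolic maps with singularities (\cite{CH1996,KS1986}).  Our construction of non-tame regions combines the equivalence theory of Ornstein, Rudolph and Weiss (\cite{ORW1982}) with an idea of Kochergin (\cite{Ko1976}).

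The algorithms and the ergodic theory we need are recalled in \S\ref{background}.  In \S\ref{bridges} we construct the bridges and prove a renewal theorem for them.  Tame regions are treated in \S\ref{tame} and general regions in \S\ref{wild}.  In \S\ref{examples} we return to $S$-expansions and superoptimal continued fractions.

\section{Continued fraction algorithms and their natural extensions}\label{background}

Throughout, $\Omega:=[0,1]^2$.  Subsets of $\Omega$ are Borel, boundaries are taken in $\Omega$, and $(E)_t$ is the closed $t$-neighbourhood of $E$.  We write $\dim_H$ for Hausdorff dimension and $\bdim$ for upper box dimension.  The constants $C>0$ and $\rho\in(0,1)$ may depend on the region under consideration and may change from line to line.

\subsection{The Gauss map}

Let $a(x):=\lfloor1/x\rfloor$ and $G(x):=1/x-a(x)$.  The natural extension of the Gauss map $G$ is
\[\G(x,y):=\Big(G(x),\frac1{a(x)+y}\Big),\]
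with the ergodic invariant probability measure $\nu$ of density $1/(\log2\,(1+xy)^2)$; see \cite{N1981}.  We identify a point $(x,y)\in\Omega$ having irrational coordinates with the sequence $\omega\in\N^\Z$ for which
\[(x,y)=([0;\omega_0,\omega_1,\dots],[0;\omega_{-1},\omega_{-2},\dots]).\]
Then $\G$ is the left shift.  The open interval $\{[0;c_1,\dots,c_n+t]\ |\ 0<t<1\}$ is a \emph{fundamental interval of rank $n$}, and its length is at most $2^{1-n}$.  The interval of rank $0$ is $(0,1)$.

The density of $\nu$ with respect to the product of its marginals is $\log2\,(1+x)(1+y)/(1+xy)^2$, which lies in $[1/2,2]$.  Hence
\begin{equation}\label{quasi}
\tfrac12\nu(A)\nu(B)\le\nu(A\cap B)\le2\nu(A)\nu(B)
\end{equation}
whenever, for some $k$, the set $A$ is determined by $(\omega_j)_{j<k}$ and $B$ is determined by $(\omega_j)_{j\ge k}$.

\subsection{$S$-expansions}\label{S-def}

A \emph{singularisation area} is a set $S\subset(1/2,1]\times[0,1]$ with $S\cap\G(S)=\varnothing$ and $\nu(\partial S)=0$.  Put $\Delta:=\Omega\setminus S$.  The $S$-expansion of $x$ is the semi-regular continued fraction which retains the {\sc rcf}-convergent $p_n/q_n$ exactly when $\G^n(x,0)\in\Delta$.  By \cite{K1991}, the two-sided shift on these expansions is isomorphic to the induced system $(\Delta,\nu_\Delta,\G_\Delta)$, which we call the \emph{system of $S$}.  Its entropy is
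\begin{equation}\label{S-entropy}
\ent(\G_\Delta)=\frac{\pi^2}{6\log2\,(1-\nu(S))}.
\end{equation}
With $g:=(\sqrt5-1)/2$, the largest possible value of $\nu(S)$ is $s_{\max}:=1-\log(1+g)/\log2$.  It is attained by the rectangle $(1/2,1)\times(0,g)$, which gives the nearest integer continued fraction, and by the area of Bosma's optimal continued fraction (\cite{B1987}).  The theorems of \cite{DK1999,K1993} concern such maximal areas.

For $g<\alpha\le1$, the area $(\alpha,1]\times[0,1]$ gives Nakada's $\alpha$-continued fraction, and $\nu(\Delta)=\log(1+\alpha)/\log2$.  The area $\{x/(1+xy)>1/2\}$ gives Minkowski's diagonal continued fraction, and $\nu(\Delta)=1/(2\log2)$.

\subsection{Contracted Farey expansions}\label{cfe}

Ito's natural extension of the Farey tent map (\cite{I1989}) is
\[\F(x,y):=\begin{cases}\big(\frac{x}{1-x},\frac{y}{1+y}\big),&x\le1/2,\\[2pt]\big(\frac{1-x}{x},\frac1{1+y}\big),&x>1/2,\end{cases}\]
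with the infinite invariant measure $\bar\mu$ of density $1/(x+y-xy)^2$.  Suppose $0<\bar\mu(R)<\infty$.  Let $\F_R(z)$ be the first of the points $\F(z),\F^2(z),\dots$ to lie in $R$, and set $\bar\mu_R(E):=\bar\mu(E\cap R)/\bar\mu(R)$.  The points of the $\F$-orbit of $(x,1)$ correspond to the {\sc rcf}-convergents and mediants of $x$.  The \emph{contracted Farey expansion} of $x$ with respect to $R$ retains those corresponding to the points $\F_R^n(x,1)$, and its digits are functions of these points (\cite{DKS2025}).  We call $(R,\bar\mu_R,\F_R)$ the \emph{system of $R$}.  Its entropy is $\pi^2/(6\bar\mu(R))$ (\cite{DKS2023}).

For $0\le\lambda<a(x)$, set
\begin{equation}\label{z}
z_\lambda(x,y):=\Big(\frac1{a(x)-\lambda+G(x)},\ \frac1{1+\lambda+y}\Big).
\end{equation}
For irrational $x$ and any $y\in[0,1]$, one has $z_\lambda=\F^\lambda\circ z_0$ and $\F^{a(x)}\circ z_0=z_0\circ\G$ at $(x,y)$.  The maps $z_\lambda$ carry $(\log2)\nu$ to $\bar\mu$, and their images partition $\Omega$ up to a null set.  This is the description of $\F$ due to Brown and Yin (\cite{BY1996}).  We write
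\[\varphi(x,y):=\#\{0\le\lambda<a(x)\ |\ z_\lambda(x,y)\in R\}\]
for the number of visits to $R$ made during one step of $\G$.

\subsection{Towers and Bernoulli shifts}\label{towers}

Let $T$ be an ergodic automorphism of a probability space $(X,m)$, and let $f:X\to\Z_{\ge0}$ satisfy $0<\int f\,dm<\infty$.  The \emph{tower} $T^f$ acts on $\{(x,\ell)\ |\ 0\le\ell<f(x)\}$.  It increases $\ell$ by one when possible.  Otherwise it moves to $(T^kx,0)$, where $k\ge1$ is least with $f(T^kx)>0$.  Thus $T^{1_A}$ is the induced map $T_A$.  Abramov's formula reads $\ent(T^f)=\ent(T)/\int f\,dm$.

Write $f\sim f'$ if $f-f'=u\circ T-u$ a.e.\ for a measurable $u:X\to\Z$.  For integrable $f$ and $f'$, the ergodic theorem then gives $\int f\,dm=\int f'\,dm$.  Moreover,
\begin{equation}\label{cohom}
f\sim f'\quad\text{implies}\quad T^f\cong T^{f'}.
\end{equation}
Indeed, $T^f$ is the action of $(x,\ell)\mapsto(x,\ell+1)$ on the orbits of the map $(x,\ell)\mapsto(Tx,\ell-f(x))$ of $X\times\Z$.  The map $(x,\ell)\mapsto(x,\ell+u(x))$ takes these orbits to the corresponding ones for $f'$.

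We use the following theorems.
\begin{enumerate}
\item[(O1)] Bernoulli shifts of equal entropy are isomorphic (\cite{O1970a}).
\item[(O2)] Suppose that $T$ has a countable generating partition which is \emph{weak Bernoulli}: the conditional law of the names at times $\ge n$, given the names at times $\le0$, approaches the unconditional law in expected total variation as $n\to\infty$.  Then $T$ is Bernoulli.  (Apply \cite{FO1970} to finite coarsenings, and then \cite{O1970b}.)
\item[(O3)] An ergodic automorphism of finite, positive entropy is \emph{loosely Bernoulli} if and only if one of its induced maps is isomorphic to an induced map of a given Bernoulli shift of finite, positive entropy, such as $\G$.  The product of a Bernoulli shift with an irrational rotation is loosely Bernoulli (\cite{ORW1982}).
\end{enumerate}

\section{Cutting Ito's natural extension into bridges}\label{bridges}

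In this section we split almost every sequence $\omega$ into finite words, each of which determines the visits to $R$ made while it is read.

\subsection{Tame regions and windows}

\begin{defn}
A region $R\subset\Omega$ with $\bar\mu(R)>0$ is \emph{tame} if it is bounded away from the origin and $\bdim\partial R<2$.
\end{defn}

Fix a tame region $R$.  By \eqref{z}, there is an integer $K$ such that, for each value of $a(x)$, at most $K$ values of $\lambda$ can give $z_\lambda(x,y)\in R$.  In particular, $\varphi\le K$.

For $\omega=(x,y)$, let $P_n(\omega)$ be the product of the fundamental intervals of ranks $n+1$ and $n$ containing $x$ and $y$, respectively.  This open rectangle is determined by $\omega_{-n},\dots,\omega_n$.  Let $r(\omega)\le\infty$ be the least $n\ge0$ such that each of the sets $z_\lambda(P_n(\omega))$, $0\le\lambda<\omega_0$, lies either in $R$ or in its complement.  Put $r_j:=r(\G^j\omega)$, and call
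\[W_j:=[j-r_j,j+r_j]\cap\Z\]
the \emph{window} of $\omega$ at $j$.  Whether $r_j=n$ is decided by the digits $\omega_{j-n},\dots,\omega_{j+n}$.  If it is so, then these digits also decide which of the points $z_\lambda(\G^j\omega)$ lie in $R$.

\begin{lem}\label{radius}
If none of the points $z_\lambda(\omega)$ lies on $\partial R$, then $r(\omega)<\infty$.  Moreover, there is $\theta\in(0,1)$ with $\nu(r>n)\le C\theta^n$ for all $n$.
\end{lem}
\begin{proof}
By \eqref{z}, each $z_\lambda(P_n(\omega))$ is a rectangle of diameter at most $t_n:=2^{2-n}$.  If $r(\omega)>n$, then one of them meets $\partial R$, so some $z_\lambda(\omega)$ lies in $(\partial R)_{t_n}$.  This gives the first claim, and also $(\log2)\nu(r>n)\le\bar\mu((\partial R)_{t_n})$.  The density of $\bar\mu$ is bounded near $\partial R$.  Since $\bdim\partial R<2$, the area of $(\partial R)_t$ is $O(t^c)$ for some $c>0$.
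\end{proof}

\subsection{Cuts and bridges}

Choose $L\ge1$ with $\sum_{j\in\Z}\nu(r>L+|j|)<\nu(\varphi\ge1)$.  With positive probability, $\varphi(\omega)\ge1$ and $r_j\le L+|j|$ for all $j$.  Choose a word $w$ such that, with positive probability, these conditions hold and $\omega_{[-L,L]}=w$.  We say that $w$ \emph{occurs at $i$} if $\omega_{[i-L,i+L]}=w$.  In that case $\varphi(\G^i\omega)\ge1$.  Define
\begin{align*}
\Lambda^-&:=\{\omega\ |\ w\text{ occurs at }0\text{ and }W_j\subset(-\infty,L]\text{ for all }j\le0\},\\
\Lambda^+&:=\{\omega\ |\ w\text{ occurs at }0\text{ and }W_j\subset[-L,\infty)\text{ for all }j\ge0\}.
\end{align*}
The set $\Lambda^-$ is determined by $(\omega_j)_{j\le L}$, and $\Lambda^+$ by $(\omega_j)_{j\ge-L}$.  Their intersection $\Lambda$ has positive measure.

\begin{defn}
An integer $i$ is a \emph{cut} of $\omega$ if $\G^i\omega\in\Lambda$.  A \emph{bridge} of length $|b|=n\ge1$ is a word $b=\omega_{[-L,n+L]}$ such that $w$ occurs at $0$ and at $n$, and the windows $W_0,\dots,W_n$ lie in $[-L,n+L]$.  Its \emph{height} is $h(b):=\sum_{j=0}^{n-1}\varphi(\G^j\omega)$.
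\end{defn}

Being a bridge, and the height, depend only on the word $b$, and $1\le h(b)\le K|b|$.  Two bridges may be concatenated by identifying the last copy of $w$ in one with the first copy in the other.  The result is a bridge, and heights add.  A bridge which is not such a concatenation is \emph{irreducible}.  Every bridge is a concatenation of irreducible ones.

\begin{defn}
The \emph{period} $p$ of $R$ is the greatest common divisor of the heights of all bridges, or equivalently of all irreducible bridges.
\end{defn}

Theorem \ref{structure} will show that $p$ does not depend on $L$ or $w$.

\begin{lem}\label{two-cuts}
Integers $i<i'$ are both cuts of $\omega$ if and only if $\G^i\omega\in\Lambda^-$, $\G^{i'}\omega\in\Lambda^+$ and $\omega_{[i-L,i'+L]}$ is a bridge.  They are consecutive cuts if and only if this bridge is irreducible.
\end{lem}
\begin{proof}
Both conditions in the first claim say that $w$ occurs at $i$ and $i'$, and that
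\[W_j\subset(-\infty,i+L]\ \ (j\le i),\qquad W_j\subset[i-L,i'+L]\ \ (i\le j\le i'),\qquad W_j\subset[i'-L,\infty)\ \ (j\ge i').\]
Given this, an integer $i''$ strictly between $i$ and $i'$ is a cut exactly when $\omega_{[i-L,i''+L]}$ and $\omega_{[i''-L,i'+L]}$ are bridges.
\end{proof}

\begin{lem}\label{tails}
The $\nu$-probability that $[0,n)$ contains no cut is at most $C\rho^n$.
\end{lem}
\begin{proof}
Put $\beta:=\nu(\Lambda)$.  By Lemma \ref{radius}, we may fix $M\ge L$ so large that
\begin{equation}\label{M}
\Big(1+2\sum_{k>M}\theta^{-k/2}\nu(r=k)\Big)^3\le\theta^{-\beta/144}.
\end{equation}
Call $i$ a \emph{candidate} if $w$ occurs at $i$ and no $j$ satisfies $L+|j-i|<r_j\le M$.  This event is determined by $\omega_{[i-2M,i+2M]}$ and has probability at least $\beta$.  Consider the positions in one residue class modulo $4M+1$.  By \eqref{quasi}, each is a candidate with conditional probability at least $\beta/2$, whatever happened at the earlier ones.  Comparing with a binomial variable in each class, we find that $[0,n)$ contains at least $\beta n/4$ candidates, except with probability $C\rho^n$.  By Lemma \ref{radius}, no window of radius greater than $n$ meets $[0,n)$, except with probability $Cn\theta^n$.

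Suppose that neither exception occurs and that $[0,n)$ contains no cut.  Then every candidate in $[0,n)$ lies in a window with radius in $(M,n]$ and centre in $[-n,2n)$.  By the Vitali covering lemma, some disjoint family of these windows contains at least $\beta n/12$ integers.  The radii $k_1,k_2,\dots$ of this family therefore sum to at least $\beta n/36$.  By \eqref{quasi}, the probability that a prescribed family of this kind consists of windows of $\omega$ is at most
\[\prod_l2\nu(r=k_l)\le\theta^{\beta n/72}\prod_l2\theta^{-k_l/2}\nu(r=k_l).\]
Summing over all choices of centres and radii and using \eqref{M} gives at most $\theta^{\beta n/144}$.
\end{proof}

\subsection{A renewal theorem}

Put $\xi_i(\omega):=[0;\omega_{i-L},\omega_{i-L+1},\dots]$ and $Y:=\xi_0(\Lambda^+)$.  In the coordinates $(\xi,\eta)=\G^{-L}\omega$, the set $\Lambda$ is a product $Y\times Y'$.  So $Y$ has positive length, and we let $m$ be normalised Lebesgue measure on $Y$.  For an irreducible bridge $b$, set
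\[g_b(\xi):=[0;b_{-L},\dots,b_{|b|-L-1}+\xi].\]
By Lemma \ref{two-cuts}, $g_b(Y)\times Y'$ is the set of $\omega\in\Lambda$ for which $b$ is the bridge from $0$ to the next cut.  Hence the sets $g_b(Y)$ partition $Y$ up to a null set.  On $g_b(Y)$, define $T:=g_b^{-1}$ and $h:=h(b)$.  Since $\nu$ is comparable to Lebesgue measure, Lemma \ref{tails} gives
\begin{equation}\label{h-tail}
m(h>n)\le C\rho^n.
\end{equation}

We have $|g_b'(\xi)|=(q+q'\xi)^{-2}$ with integers $1\le q'\le q$.  Thus $\log|g_b'|$ is $2$-Lipschitz, and $g_b$ is $\gamma$-Lipschitz on $Y$, where $\gamma:=(1+\inf Y)^{-2}<1$.  Put $A:=3/(1-\gamma)$.  Let $\CC$ be the set of positive probability densities $f$ on $(Y,m)$ for which $\log f$ is $A$-Lipschitz.  They satisfy $e^{-A}\le f\le e^A$.

\begin{lem}\label{fresh}
Let $\omega$ be distributed according to $\nu$, with $i\in\Z$, or according to Lebesgue measure, with $i\ge L$.  Given $(\omega_j)_{j\le i+L}$ and the event $\G^i\omega\in\Lambda^+$, the point $\xi_i$ has a density in $\CC$.  The same holds if this event is replaced by the event that $i$ is the first cut after a given integer.
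\end{lem}
\begin{proof}
In both cases, the density of $\xi_i$ given $(\omega_j)_{j<i-L}$ is proportional to $(1+t\xi)^{-2}$ for some $t\in[0,1]$.  The remaining conditions say exactly that $\xi_i\in Y$.  By Lemma \ref{two-cuts}, the event in the last claim is the intersection of $\{\G^i\omega\in\Lambda^+\}$ with an event determined by $(\omega_j)_{j\le i+L}$.
\end{proof}

Let $\widehat Y:=\{(\xi,\ell)\ |\ \xi\in Y,\ 0\le\ell<h(\xi)\}$.  Define $\widehat T(\xi,\ell)$ to be $(\xi,\ell+1)$ if $\ell+1<h(\xi)$, and $(T\xi,0)$ otherwise.  Let $\mathsf M_n(f)$ be the law of $\widehat T^n(\xi,0)$ when $\xi$ has density $f$.  We write $\|\cdot\|$ for the total variation norm.  The next result is a standard property of towers (cf.~\cite{L1986,Y1998}).  We give a proof because uniformity in $f$ is essential below.

\begin{prop}\label{renewal}
There are probability measures $\pi_0,\dots,\pi_{p-1}$ on $\widehat Y$ such that
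\[\|\mathsf M_n(f)-\pi_{n\bmod p}\|\le C\rho^n\qquad\text{for all }f\in\CC\text{ and }n\ge0.\]
\end{prop}
\begin{proof}
Suppose that $\xi$ has density $f\in\CC$.  Given $\xi\in g_b(Y)$, the point $T\xi$ has a density $f_b$ proportional to $|g_b'|\,f\circ g_b$.  The Lipschitz constant of $\log f_b$ is at most $2+\gamma A=A-1$.  With $\kappa:=e^{-A}/A$, we have $f_b/(f_b-\kappa)\le A/(A-1)$.  Therefore
\[f_b=\kappa\cdot1+(1-\kappa)\tilde f_b\qquad\text{with }\tilde f_b\in\CC.\]
At the return to the base we may thus toss a coin, with success probability $\kappa$, such that the new point has conditional density $1$ after a success and $\tilde f_b$ after a failure.  Repeat this at each return, and let $N$ be the number of steps of $\widehat T$ until the first success.

Given the earlier bridges and tosses, each new height satisfies $\mathbb E\,e^{sh}\le1+e^A\int(e^{sh}-1)\,dm$.  By \eqref{h-tail}, this is less than $1/(1-\kappa)$ for small $s>0$.  So $\mathbb E\,e^{sN}$ is bounded uniformly in $f$.  Writing $q_j(f):=\PP(N=j)$, we obtain
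\begin{equation}\label{ren-eq}
\mathsf M_n(f)=\sum_{j=1}^nq_j(f)\,\mathsf M_{n-j}(1)+\mathsf E_n(f),
\end{equation}
where $\mathsf E_n(f)$ is a positive measure of mass $\PP(N>n)\le C\rho^n$.  The distribution $(q_j(f))_j$ is supported on multiples of $p$, and it is positive at the height of every irreducible bridge.

Let $(u_n)_{n\ge0}$ be the renewal sequence of $(q_j(1))_j$.  It vanishes off $p\Z$.  By Kendall's renewal theorem for distributions with an exponential moment (\cite{Ke1959}), $u_{kp}=u_\infty+O(\rho^k)$.  For $f=1$, equation \eqref{ren-eq} has the solution $\mathsf M_n(1)=\sum_{k\le n}u_{n-k}\mathsf E_k(1)$.  This proves the claim for $f=1$, with $\pi_i:=u_\infty\sum_{k\equiv i\ (\mathrm{mod}\ p)}\mathsf E_k(1)$.  Substituting this into \eqref{ren-eq} proves it for all $f$.
\end{proof}

\section{Contracted Farey expansions with tame regions}\label{tame}

We keep the notation of \S\ref{bridges}.  Let $v_0(\omega),v_1(\omega),\dots$ be the successive points of the orbit $z_0(\omega),\F z_0(\omega),\dots$ which lie in $R$.  Regard $h$ as a function on $\Lambda$.  By \S\ref{cfe}, the map $(\omega,\ell)\mapsto v_\ell(\omega)$ is an isomorphism from the tower $(\G_\Lambda)^h$ to the system of $R$.  Define $\Pi:R\to\widehat Y$ almost everywhere by
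\[\Pi(v_\ell(\omega)):=(\xi_0(\omega),\ell),\qquad\omega\in\Lambda,\quad0\le\ell<h(\omega).\]
Then $\Pi\circ\F_R=\widehat T\circ\Pi$, so $\pi:=\bar\mu_R\circ\Pi^{-1}$ is $\widehat T$-invariant.

Let $z=v_\ell(\omega)$ be distributed according to $\bar\mu_R$, and let $b$ be the first irreducible bridge of $\omega$.  Condition on $b$, $\ell$ and $(\omega_j)_{j\le|b|+L}$.  By Lemmas \ref{two-cuts} and \ref{fresh}, there is $f\in\CC$ such that
\begin{equation}\label{cond}
\Pi(\F_R^nz)\text{ has conditional law }\mathsf M_{n-h(b)+\ell}(f)\qquad\text{for }n\ge h(b)-\ell.
\end{equation}
Average \eqref{cond} over $p$ consecutive values of $n$, and let $n\to\infty$.  Proposition \ref{renewal} and the invariance of $\pi$ give
\begin{equation}\label{pi}
\pi=\frac1p(\pi_0+\dots+\pi_{p-1}).
\end{equation}

\subsection{The isomorphism problem}

\begin{thm}\label{structure}
Let $R$ be tame with period $p$.  The system of $R$ is isomorphic to the product of a Bernoulli shift of entropy $\pi^2/(6\bar\mu(R))$ and the rotation on $\Z/p\Z$.  Hence two tame regions have isomorphic systems if and only if they have the same measure and the same period.

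If $p=1$, then for all $E,E'\subset\Omega$ and $n\ge1$, with $t_n:=C\rho^n$,
\[\big|\bar\mu_R(E'\cap\F_R^{-n}E)-\bar\mu_R(E')\bar\mu_R(E)\big|\le t_n+2\bar\mu_R((\partial E)_{t_n})+2\bar\mu_R((\partial E')_{t_n}).\]
\end{thm}
\begin{proof}
Suppose first that $p=1$.  Partition $R$ according to the pair $(b,\ell)$.  This partition generates, since the two-sided name of $z$ lists all the irreducible bridges of $\omega$.  The names at times $\le0$ are functions of the data conditioned on in \eqref{cond}.  The names at times $\ge n$ are functions of $\Pi(\F_R^nz)$.  By \eqref{h-tail}, we have $h(b)\le n/2$ except with probability $C\rho^n$.  So \eqref{cond}, \eqref{pi} and Proposition \ref{renewal} show that the partition is weak Bernoulli, with expected total variation at most $C\rho^n$.  By (O2), the system is Bernoulli.

Since $\varphi\le K$, the names at times in $[-k,k]$ determine $z$ to within $C2^{-k/K}$.  So $E$ agrees on $R$ with a set determined by these names, except within distance $C2^{-k/K}$ of $\partial E$.  The same holds for $E'$.  Taking $k=\lfloor n/3\rfloor$ gives the stated inequality.

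Now let $p$ be arbitrary.  The proof of the Bernoulli property used only that the heights are positive integers, are functions of the irreducible bridges, satisfy \eqref{h-tail} and have no common divisor.  Hence $B:=(\G_\Lambda)^{h/p}$ is Bernoulli, and $\F_R$ is the tower of constant height $p$ over $B$.  By (O1), $B$ is the $p^\text{th}$ iterate of a Bernoulli shift $B_0$.  The map $(z,i)\mapsto(B_0^iz,i)$ identifies this tower with the product of $B_0$ and the rotation on $\Z/p\Z$.  The entropy was recalled in \S\ref{cfe}.  Finally, $p$ is the number of eigenvalues of the system, so the classification follows from (O1).
\end{proof}

\begin{eg}
Every period occurs.  Let $R$ be the union of the $p$ images under $z_0,\dots,z_{p-1}$ of the rectangle $(1/(p+1),1/p)\times(0,1)$.  Then $r=0$ everywhere, and $\varphi$ is $p$ times the indicator of $\{\omega_0=p\}$.  So $R$ has period $p$.
\end{eg}

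\subsection{Gauss's problem}

The expansion of a number $x$ is governed by the orbit of $(x,1)$.  These starting points form a null set, so Theorem \ref{structure} does not apply to them directly.  We say that a set has \emph{simple sections} if its intersection with every horizontal line is a union of boundedly many intervals.  Convex sets, semi-algebraic sets and their complements have this property.

\begin{thm}\label{GK}
Let $R$ be tame with period $p$.  There are numbers $t_n\to0$ such that for all $E\subset\Omega$,
\[\Big|\frac1p\sum_{i=0}^{p-1}\Leb\{x\in[0,1]\ |\ \F_R^{n+i}(x,1)\in E\}-\bar\mu_R(E)\Big|\le t_n+\bar\mu_R((\partial E)_{t_n}).\]
If $R$ has simple sections, then one may take $t_n=C\rho^n$.
\end{thm}
\begin{proof}
Let $\omega=(x,y)$ be distributed according to Lebesgue measure $\PP$ on $\Omega$.  This is comparable to $\nu$.

\smallskip\noindent\emph{Comparing two orbits.}  We compare the $\F$-orbits of $(x,1)=z_0(x,0)$ and $z_0(\omega)$.  If $r_j\le j-2$, then $\G^j(x,0)$ lies in $P_{r_j}(\G^j\omega)$.  In that case the two orbits visit $R$ at the same moments during step $j$ of $\G$.  By Lemma \ref{radius}, this holds for all $j\ge k$, except with probability $C\theta^k$.  Hence
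\[D(\omega):=1_R(x,1)-1+\sum_{j\ge0}\big(\varphi(\G^j\omega)-\varphi(\G^j(x,0))\big)\]
is almost surely a finite sum.  Once the orbits are synchronised, the visits $\F_R^n(x,1)$ and $v_{n+D}(\omega)$ take place at the same moment.

Since $D$ is finite and measurable, there are integer-valued functions $D_k$ of $(\omega_j)_{j\le k}$ such that $|D_k|\le Kk+1$ and $d_k:=\PP(D\ne D_k)\to0$.  We claim that $d_k\le C\rho^k$ can be achieved when $R$ has simple sections.  Except with exponentially small probability, the terms of $D$ with $j>k/2$ vanish, and $r_j\le k/2$ for $0\le j\le k/2$.  It remains to treat $1_R(x,1)$ and the numbers $\varphi(\G^j(x,0))$ with $j\le k/2$.  Fix $\omega_0,\dots,\omega_j$.  As $t=G^{j+1}(x)$ varies, each point $z_\lambda(\G^j(x,0))$ moves monotonically along a horizontal line, and at most $K$ values of $\lambda$ matter.  So the quantities in question are step functions of $t$ with boundedly many steps.  The conditional density of $t$ is at most $2$.  Except with probability $C2^{-k/2}$, these functions are therefore constant on the fundamental interval of rank $k-j$ containing $t$.  Summing over $j$ proves the claim.

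\smallskip\noindent\emph{Forgetting the past.}  Let $n$ be large, and put $k:=\lfloor n/(20K)\rfloor$ and $s:=\lfloor n/2\rfloor$.  Fix $\eta\in Y'$.  For $\xi\in Y$, let $\omega^\xi\in\Lambda$ have coordinates $(\xi,\eta)$, and set $\Psi(\xi,\ell):=v_{\ell+s}(\omega^\xi)$.  Two elements of $\Lambda$ with the same $\xi_0$ have the same windows, containing the same digits, at all $j\ge0$.  Their orbits thus visit $R$ at the same moments.  Since $\varphi\le K$, it follows that
\begin{equation}\label{Psi}
|\F_R^s(z)-\Psi(\Pi z)|\le C2^{-s/K}\qquad\text{for a.e. }z\in R.
\end{equation}

\smallskip\noindent\emph{Applying the renewal theorem.}  Let $\tau$ be the first cut of $\omega$ with $\tau\ge k$, and put
\[N:=n-s+D_k-\sum_{0\le j<\tau}\varphi(\G^j\omega).\]
This number is determined by $\tau$ and $(\omega_j)_{j\le\tau+L}$.  If $\tau\le2k$, then $N\ge n/4$.  By Lemma \ref{tails}, except with probability $d_k+C\rho^k$, we have $\tau\le2k$, $D=D_k$ and $r_j\le j-2$ for all $j\ge k$.  On this event, for $0\le i<p$, the point $\F_R^{n+i}(x,1)$ lies within $C2^{-k}$ of
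\[v_{n+i+D}(\omega)=\F_R^s\big(v_{N+i}(\G^\tau\omega)\big).\]
By \eqref{Psi}, it then lies within $C2^{-k}$ of $\Psi(\widehat T^{N+i}(\xi_\tau,0))$.

Choose $i$ uniformly from $\{0,\dots,p-1\}$, independently of $\omega$.  Condition on a value $\tau\le2k$ and on $(\omega_j)_{j\le\tau+L}$.  By Lemma \ref{fresh}, Proposition \ref{renewal} and \eqref{pi}, the law of $\widehat T^{N+i}(\xi_\tau,0)$ is within $C\rho^n$ of $\pi$ in total variation.  By \eqref{Psi} again, $\pi\circ\Psi^{-1}$ is the law of a point lying within $C2^{-k}$ of a $\bar\mu_R$-distributed point.  Altogether, with $t_n:=d_k+C\rho^k$,
\[\PP\big(\F_R^{n+i}(x,1)\in E\big)\le\bar\mu_R((E)_{t_n})+t_n\le\bar\mu_R(E)+\bar\mu_R((\partial E)_{t_n})+t_n.\]
The same inequality for $\Omega\setminus E$ gives the lower bound.
\end{proof}

\begin{remark}\label{offset}
The theorem remains true when $n$ is replaced by $n+e(x)$ in $\F_R^{n+i}(x,1)$, for any measurable $e:[0,1]\to\{0,1\}$.  The rate stays exponential if $e$ is a step function.  One only has to add $e(x)$ to $D$ in the proof.
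\end{remark}

\subsection{The period}

To show that $p=1$, we shall join two halves of a bridge by a stretch of digits of arbitrary length, each of which contributes one visit.  The windows in the two halves must not reach arbitrarily far into this stretch.  The only obstacle is the presence of horizontal or vertical pieces in $\partial R$.

\begin{defn}
An irrational $t\in(0,1)$ is \emph{exceptional} for $R$ if, for some $t'$ in the $\mathrm{GL}_2\Z$-orbit of $t$, one of the lines $x=t'$ and $y=t'$ meets $\partial R$ in a set of positive length.
\end{defn}

\begin{lem}\label{exceptional}
The set of exceptional numbers has Hausdorff dimension at most $\max\{0,\dim_H\partial R-1\}$.
\end{lem}
\begin{proof}
Suppose that the sections of a planar set over all points of a non-empty set $Z$ have dimension $1$.  By Marstrand's slicing theorem (\cite{M1954}), the planar set then has dimension at least $1+\dim_HZ$.  Apply this to $\partial R$ in both directions.  Taking countably many M\"obius images does not increase Hausdorff dimension.
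\end{proof}

\begin{lem}\label{half}
Suppose that $t$ is not exceptional.
\begin{enumerate}
\item[(i)] For a.e.~$x$, the sequence $\omega=(x,t)$ admits an integer $N$ and arbitrarily large $\tau$ such that $w$ occurs at $\tau$ and $W_0,\dots,W_\tau\subset[-N,\tau+L]$.
\item[(ii)] For a.e.~$y$, the sequence $\omega'=(t,y)$ admits an integer $N$ and arbitrarily large $\tau'$ such that $w$ occurs at $-\tau'$ and $W_{-\tau'},\dots,W_{-1}\subset[-\tau'-L,N]$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $j\ge0$, the digits $\omega_0,\dots,\omega_j$ and $\lambda$.  The second coordinate of $z_\lambda(\G^j(x,t))$ is then a constant in the orbit of $t$, and the first is a M\"obius function of $x$.  So for a.e.~$x$, none of these points lies on $\partial R$.  By Lemma \ref{radius}, all windows of $(x,t)$ at $j\ge0$ are then finite.

By ergodicity, the Borel--Cantelli lemma and Fubini's theorem, for a.e.~$x$ there are $y$ and $j_0$ with the following properties: $(x,y)$ has infinitely many positive cuts, and it satisfies $r_j\le j$ for $j\ge j_0$.  The windows at $j\ge j_0$ involve only digits of $x$, so they are the same for $(x,y)$ and $(x,t)$.  Take $\tau$ to be a cut of $(x,y)$, with $N\ge0$ and $\tau$ large enough to accommodate the windows of $(x,t)$ at $0\le j<j_0$.  This proves (i).  The proof of (ii) is the same with time reversed and vertical lines in place of horizontal ones.
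\end{proof}

\begin{prop}\label{aperiodic}
Let $R$ be tame.  Suppose that $\mathcal A\subset\N$ and $M\ge0$ are such that $r(\omega)\le M$ and $\varphi(\omega)=1$ whenever $\omega_{-M},\dots,\omega_M\in\mathcal A$.  If some irrational with all its digits in $\mathcal A$ is not exceptional, then $R$ has period $1$.
\end{prop}
\begin{proof}
Let $t$ be such an irrational.  Choose $\omega=(x,t)$ and $\omega'=(t,y)$ as in Lemma \ref{half}, with the first $M$ digits of $x$ and of $y$ in $\mathcal A$.  We may use the same $N$ for both, and take $N,\tau,\tau'>M$.  Fix $a\in\mathcal A$, and for $k\ge0$ form the word
\[b^{(k)}:=\omega'_{[-\tau'-L,\,N]}\ \underbrace{a\cdots a}_{k}\ \omega_{[-N,\,\tau+L]}.\]
It begins and ends with $w$.  The positions $-\tau',\dots,-1$ of $\omega'$ and $0,\dots,\tau$ of $\omega$ keep their windows and their values of $\varphi$.  Every position between these two groups is the centre of $2M+1$ digits of $b^{(k)}$ which belong to $\mathcal A$.  So its window lies inside the word, and it has $\varphi=1$.  Thus $b^{(k)}$ is a bridge of height $h(b^{(0)})+k$, and $p=1$.
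\end{proof}

\section{Contracted Farey expansions with general regions}\label{wild}

The equidistribution results of \cite{DKS2023,K1991} ask only that the boundary of the region be a null set.  We now show that this condition places no restriction on the isomorphism class of the system.  The region is built by successive corrections in smaller and smaller neighbourhoods of one point.  This follows the pattern of Kochergin's theorem that integrable functions are cohomologous to continuous ones (\cite{Ko1976}).  Each correction uses Loynes's stationary queue (\cite{Lo1962}).

\begin{lem}\label{queue}
Let $T$ be an ergodic automorphism of a probability space $(X,m)$, let $B\subset X$, and let $f:X\to\Z_{\ge0}$ satisfy $\int f\,dm<m(B)$.  Then $f-1_A=u\circ T-u$ for some $A\subset B$ and $u:X\to\Z_{\ge0}$.  Given $B$ and $\varepsilon>0$, one has $m(u\ne0)<\varepsilon$ whenever $\int f\,dm$ is small enough.
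\end{lem}
\begin{proof}
By the ergodic theorem,
\[u:=\sup_{n\ge0}\ \sum_{k=1}^n(f-1_B)\circ T^{-k}\]
is finite almost everywhere.  It satisfies $u\circ T=\max\{0,u+f-1_B\}=u+f-1_A$, where $A:=B\cap\{u+f>0\}$.

For the last claim, choose $N$ such that, off a set of measure $\varepsilon/2$, we have $\sum_{k=1}^n1_B\circ T^{-k}\ge nm(B)/2$ for all $n>N$.  Off a set of measure $N\int f\,dm$, we have $f\circ T^{-k}=0$ for $1\le k\le N$.  By the maximal ergodic theorem, off a set of measure $2\int f\,dm/m(B)$, we have $\sum_{k=1}^nf\circ T^{-k}\le nm(B)/2$ for all $n$.  Outside these three sets, $u=0$.
\end{proof}

\begin{prop}\label{jordan}
Let $T$ be an ergodic automorphism of $(X,m)$, where $X\subset\Omega$ and $m$ is a probability measure equivalent to Lebesgue measure on $X$.  Let $Q\subset X$ be a finite union of open rectangles.  If $f:X\to\Z_{\ge0}$ satisfies $0<\int f\,dm<m(Q)$, then $f\sim1_S$ for a set $S\subset Q$ whose boundary lies in a countable union of line segments.
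\end{prop}
\begin{proof}
Choose pairwise disjoint open rectangles $B_k^+,B_k^-\subset Q$, $k\ge1$, which converge to a point.  Write $B^\pm:=\bigcup_kB_k^\pm$ and $B_0:=Q\setminus(B^+\cup B^-)$.  We take the rectangles so small that
\[m(B^-)<\int f\,dm<m(Q)-m(B^+).\]
We apply Lemma \ref{queue} three times.  First, $f\sim1_A$ for some $A\subset Q$.  Next, $1_{B^-}\sim1_{A'}$ for some $A'\subset A$.  Finally, $1_{A\setminus A'}\sim1_{A_0}$ for some $A_0\subset B_0$.  Thus $f\sim1_{A_0}+1_{B^-}$.

Approximate $A_0$ in measure by the intersection $S_0$ of $B_0$ with a finite union of rectangles, and put $e_0:=1_{A_0}-1_{S_0}$.  Suppose that an integer-valued function $e_{k-1}$ has been defined, and that its $L^1$-norm is small enough in terms of $B_k^\pm$ and $k$.  Apply Lemma \ref{queue} to its positive and negative parts.  This gives sets $A_k^\pm\subset B_k^\pm$ and an integer-valued $u_k$ such that
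\[e_{k-1}=1_{A_k^+}-1_{A_k^-}+u_k\circ T-u_k,\qquad m(u_k\ne0)<2^{-k}.\]
Approximate $A_k^\pm$ by finite unions of rectangles $S_k^\pm\subset B_k^\pm$, and put
\[e_k:=(1_{A_k^+}-1_{S_k^+})-(1_{A_k^-}-1_{S_k^-}).\]
At each stage, including the first, we approximate so closely that $\|e_k\|_1<2^{-k}$ and the next step can be carried out.

By the Borel--Cantelli lemma, at almost every point only finitely many $u_k$ and $e_k$ are non-zero.  Summing over $k$ therefore gives $f\sim1_S$, where
\[S:=S_0\cup\bigcup_{k\ge1}S_k^+\cup\bigcup_{k\ge1}(B_k^-\setminus S_k^-).\]
The rectangles used accumulate at only one point.  Hence $\partial S$ is contained in the union of their sides and that point.
\end{proof}

\begin{thm}\label{universal}
For an ergodic automorphism $U$, the following are equivalent:
\begin{enumerate}
\item[(i)] $U$ is isomorphic to the system of a region $R$ with $0<\bar\mu(R)<\infty$;
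\item[(ii)] the same holds for a region bounded away from the origin whose boundary lies in a countable union of line segments;
\item[(iii)] $U$ is loosely Bernoulli and has finite, positive entropy.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (ii) implies (i).  Since $\F_R\cong\G^\varphi$, (O3) shows that (i) implies (iii).  Assume (iii).  By (O3), an induced map of $U$ is isomorphic to an induced map of $\G$.  As $U$ is the tower of return times over the former, $U\cong\G^f$ for an integrable $f:\Omega\to\Z_{\ge0}$.  Choose $k\ge3$ so large that $X:=\Omega\setminus[0,1/k]^2$ satisfies $\bar\mu(X)>\log2\int f\,d\nu$.  Transport $f$ to $X$ by $z_0$, and extend it by zero.  Then $U\cong(\F_X)^f$ and $\int f\,d\bar\mu_X<1$.  Now (ii) follows from Proposition \ref{jordan} and \eqref{cohom}.
\end{proof}

\section{Examples}\label{examples}

\subsection{$S$-expansions, revisited}

Let $\delta$ be the Hausdorff dimension of the set of irrationals in $(0,1)$ whose digits are all at least $2$.  By the theory of conformal iterated function systems (\cite{MU1996}), we have $0<\delta<1$ and
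\begin{equation}\label{pressure}
\sum_c|I(c)|^s<\infty\qquad\text{for all }s>\delta.
\end{equation}
Here $c$ runs over all finite words with digits at least $2$, and $I(c)$ is the fundamental interval of $c$.  Numerically $\delta\approx0.84$, though we shall not use this.

\begin{thm}\label{S-thm}
Let $S$ be a singularisation area with $\bdim\partial S<1+\delta$.  Then the system of $S$ is Bernoulli.  Two such areas have isomorphic systems if and only if they have the same measure.  Moreover, there are numbers $t_n\to0$ such that for all $E\subset\Omega$,
\[\big|\Leb\{x\in[0,1]\ |\ \G_\Delta^n(x,0)\in E\}-\nu_\Delta(E)\big|\le t_n+\nu_\Delta((\partial E)_{t_n}).\]
If $S$ has simple sections, then one may take $t_n=C\rho^n$.
\end{thm}
\begin{proof}
The map $z_0(x,y)=(x,1/(1+y))$ is bi-Lipschitz from $\Omega$ onto $[0,1]\times[1/2,1]$.  It identifies the system of $S$ with that of $R:=z_0(\Delta)$.  The boundary of $R$ lies in the union of $z_0(\partial S)$ and the line $y=1/2$.  So $\bdim\partial R<1+\delta<2$, and $R$ is tame.

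Since $S\subset(1/2,1]\times[0,1]$, every $\omega$ with $\omega_0\ge2$ has $r(\omega)=0$ and $\varphi(\omega)=1$.  By Lemma \ref{exceptional}, the set of exceptional numbers has dimension less than $\delta$.  Hence some irrational with all digits at least $2$ is not exceptional.  Proposition \ref{aperiodic}, with $\mathcal A=\{2,3,\dots\}$ and $M=0$, gives $p=1$.  The first two claims follow from Theorem \ref{structure}.

The only point of the $\F$-orbit of $(x,1)$ which can lie in $R$ without being of the form $z_0(\G^j(x,0))$ is $z_1(x,0)$.  Let $e(x):=1$ if $a(x)\ge2$ and $z_1(x,0)\in R$, and let $e(x):=0$ otherwise.  Then $z_0(\G_\Delta^n(x,0))=\F_R^{n+e(x)}(x,1)$.  If $S$ has simple sections, then so does $R$, and $e$ is a step function.  The remaining claims follow from Theorem \ref{GK} and Remark \ref{offset}.
\end{proof}

The theorem applies to every area bounded by finitely many rectifiable curves.  Comparing the measures listed in \S\ref{S-def} gives:

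\begin{cor}
The system of Minkowski's diagonal continued fraction is Bernoulli and satisfies a Gauss--Kuzmin theorem with exponential rate.  It is isomorphic to the natural extension of Nakada's $\alpha$-continued fraction map with $\alpha=\sqrt e-1$.
\end{cor}

The constant $1+\delta$ cannot be improved.

\begin{thm}\label{sharp}
There is a singularisation area $S$ with $\bdim\partial S=1+\delta$ whose system has the eigenvalue $-1$.  In particular, there are $S$-expansions of equal entropy whose systems are not isomorphic.
\end{thm}
\begin{proof}
For a word $c=c_1\cdots c_k$ with $k\ge1$ and all $c_i\ge2$, and for $l\ge1$, set
\[J(c,l):=\{[0;c_1,\dots,c_k,\underbrace{1,\dots,1}_{l-1},1+t]\ |\ 0<t<1/2\}.\]
These open intervals are disjoint, and their complement $Z$ in $[0,1/2]$ is a null set.  Let $O$ be the union of those for which $k+l$ is odd, and put $S:=(1/2,1)\times O$.  Points of $\G(S)$ have second coordinate greater than $2/3$, so $S\cap\G(S)=\varnothing$.

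We first estimate the boundary.  We have $|J(c,l)|\le C2^{-l}|I(c)|$.  For $\delta<s<1$, \eqref{pressure} therefore shows that the $t$-neighbourhood of $Z$ has length at most
\[2t+\sum_{c,l}\min\{|J(c,l)|,2t\}\le2t+(2t)^{1-s}\sum_{c,l}|J(c,l)|^s=O(t^{1-s}).\]
Thus $\bdim Z\le\delta$.  The set $\partial S$ lies in the union of $[1/2,1]\times Z$ and two vertical segments.  So $\bdim\partial S\le1+\delta$, and $S$ is a singularisation area.

Next we find the eigenfunction.  Let $B:=\{\omega\ |\ \omega_0=1,\ \omega_{-1}\ge2\}$, and let $d(\omega)$ be the least $j\ge1$ with $\G^{-j}\omega\in B$.  If $y\in J(c,l)$, then $d(x,y)=k+l$.  Hence, up to a null set, $S$ consists of those $\omega\in B$ for which $d(\omega)$ is odd.  Put $u:=(-1)^d$.  Off $B$ we have $d\circ\G=d+1$, and on $B$ we have $d\circ\G=1$.  It follows that $u\circ\G=u$ on $S$ and $u\circ\G=-u$ on $\Delta$.  Therefore $u\circ\G_\Delta=-u$ on $\Delta$.

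So the system of $S$ is not Bernoulli, and Theorem \ref{S-thm} forces $\bdim\partial S=1+\delta$.  Some rectangle $(1/2,1)\times(0,t)$ with $t\le1/2$ has the same measure as $S$.  It is a singularisation area, and its system is Bernoulli by Theorem \ref{S-thm}.
\end{proof}

The systems with $\nu(S)=0$ or $\nu(S)=s_{\max}$ are Bernoulli, the latter by \cite{K1993}.  The next theorem lists all the others.

\begin{thm}\label{S-universal}
Let $0<s<s_{\max}$.  An ergodic automorphism $U$ is isomorphic to the system of a singularisation area of measure $s$ if and only if $U$ is loosely Bernoulli and has entropy $\pi^2/(6\log2\,(1-s))$.  The area may be chosen so that its boundary lies in a countable union of line segments.
\end{thm}
\begin{proof}
The conditions are necessary by (O3) and \eqref{S-entropy}.  Conversely, write $U\cong\G^f$ as in the proof of Theorem \ref{universal}.  Abramov's formula gives $\int f\,d\nu=1-s$.  By Lemma \ref{queue}, $f\sim1_A$ for some set $A$.  Apply Proposition \ref{jordan} to the function $1-1_A$, whose integral is $s$, and to $Q:=(1/2,1)\times(0,g)$, whose measure is $s_{\max}$.  This gives $S\subset Q$ with $1_S\sim1-1_A$ and with boundary as stated.  Since $Q\cap\G(Q)=\varnothing$, the set $S$ is a singularisation area.  Finally, $1_\Delta\sim f$, so $\G_\Delta\cong U$ by \eqref{cohom}.
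\end{proof}

\begin{remark}
Products of a Bernoulli shift with irrational rotations give uncountably many non-isomorphic $S$-expansions for each such $s$.  Their boundaries may be taken to have Hausdorff dimension $1$.  So box dimension cannot be replaced by Hausdorff dimension in Theorem \ref{S-thm}.
\end{remark}

\subsection{Superoptimal continued fractions}

Fix $0<\varepsilon\le1/2$.  Among Sanderson's superoptimal continued fractions (\cite{San2025}) is the expansion whose convergents are all the reduced fractions $p/q$ with $q|qx-p|<\varepsilon$.  List these by increasing denominator, and let $\Theta_n^\varepsilon(x)$ be the value of $q|qx-p|$ for the $n^\text{th}$ one.  The corresponding region is
\[R_\varepsilon:=\{\Theta<\varepsilon\},\qquad\text{where}\quad\Theta(x,y):=\frac{1-y}{x+y-xy}.\]
The second claim below is the analogue of a theorem of Knuth (\cite{Kn1984}) on {\sc rcf}-convergents.

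\begin{thm}
The system of $R_\varepsilon$ is a Bernoulli shift of entropy $\pi^2/(6\varepsilon)$.  There is $\rho=\rho(\varepsilon)<1$ such that, uniformly in $0<c\le\varepsilon$,
\[\Leb\{x\in[0,1]\ |\ \Theta_n^\varepsilon(x)<c\}=\frac c\varepsilon+O(\rho^n).\]
\end{thm}
\begin{proof}
By \eqref{z},
\[\Theta(z_\lambda(x,y))=\Big(\frac1{a(x)-\lambda+G(x)}+\frac1{\lambda+y}\Big)^{-1}.\]
For irrational $x$, this exceeds $1/2$ when $\lambda\ge1$, and it equals $y/(1+xy)$ when $\lambda=0$.  At the point $\G^j(x,0)$, $j\ge1$, the latter expression is $q_{j-1}|q_{j-1}x-p_{j-1}|$.  By Legendre's theorem, every reduced solution of $q|qx-p|<1/2$ is an {\sc rcf}-convergent.  Hence $\Theta_n^\varepsilon(x)=\Theta(\F_{R_\varepsilon}^n(x,1))$.  In the coordinates $(x,\Theta)$, the measure $\bar\mu$ is $dx\,d\Theta$, so $\bar\mu(R_c)=c$.

The boundary of $R_c$ is the graph of the strictly decreasing function $y=(1-cx)/(1+c-cx)$, whose slope is bounded uniformly in $c$.  So $R_\varepsilon$ is tame, has simple sections and has no exceptional numbers.  Choose an integer $a>1/\varepsilon$, and let $\omega$ be the constant sequence with digit $a$.  Then $\Theta(z_0(\omega))<1/a<\varepsilon$, while $\Theta(z_\lambda(\omega))>1/2$ for $\lambda\ge1$.  Thus $\varphi(\omega)=1$, and $r(\omega)<\infty$ by Lemma \ref{radius}.  Proposition \ref{aperiodic}, with $\mathcal A=\{a\}$ and $M=r(\omega)$, shows that the period is $1$.  Now apply Theorem \ref{structure}, and Theorem \ref{GK} with $E=R_c$.
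\end{proof}

\begin{remark}
Our proofs give no useful value of $\rho$.  For the {\sc rcf}, the exact rate in Gauss's original problem is Wirsing's constant $0.3036\dots$ (see \cite{IK02}).  We do not know its analogue even for Minkowski's diagonal continued fraction.  The isomorphisms obtained here come from Ornstein's theorem, and it would be interesting to describe one of them arithmetically.
\end{remark}

\end{document}
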